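\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\ay}{\mathfrak{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\proa}{\operatorname{pro}\text{-}\ay}
\DeclareMathOperator{\Hom}{HOM}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Excision: a direct approach]{Excision in bivariant periodic cyclic cohomology: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the excision theorem of Cuntz and Quillen, in the form obtained by Corti\~nas and Valqui for algebras and pro-algebras in $\Q$-linear categories with tensor product. The proof is an explicit contraction of the complex which measures the failure of excision.
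\end{abstract}

\maketitle

\section{Introduction}

The bivariant periodic cyclic cohomology $HP^*(A,B)$ of two algebras is the cohomology of the complex of maps between their Cuntz-Quillen pro-supercomplexes $X^\infty A$ and $X^\infty B$. It was proved in \cite{cq} that, in characteristic zero, an extension
\begin{equation}\label{ext}
0\to I\to A\to A/I\to 0
\end{equation}
gives rise to a six-term exact sequence in each variable. Versions for linearly split extensions of topological algebras, bornological algebras and pro-algebras followed (\cite{cu}, \cite{mth}, \cite{mey}, \cite{pus}). Corti\~nas and Valqui (\cite{cv}) allowed $A$ to be a pro-algebra in any $\Q$-linear category $\ay$ with tensor product. They also weakened the splitting hypothesis, asking only that every map from $I$ to a constant pro-object extend to $A$. Their main result (\cite{cv}, Thm.~8.1) is that, under this hypothesis, the map to the relative complex
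\begin{equation}\label{exc}
X^\infty I\to X^\infty(I:A)
\end{equation}
is a weak equivalence. Here we give a new proof of this theorem and of the resulting exact sequences (\cite{cv}, Cor.~8.4), in the same generality.

The arguments of \cite{cq} and \cite{cv} replace $A$ by a quasi-free algebra, show that the powers of an ideal in it form an $H$-unital pro-algebra, and conclude by versions of the theorems of Wodzicki (\cite{wod}) and Goodwillie (\cite{goo}). Meyer's simplification (\cite{mey}) dispenses with Wodzicki's theorem; it works with the $X$-complex of a quasi-free left ideal in the completed tensor algebra. Land and Tamme (\cite{lt}) deduce excision for discrete algebras from a general theorem on localizing invariants and from Goodwillie's theorem for connective algebras. None of these tools is needed below. We never resolve the algebra, and the only facts about cyclic homology that we use are the identities which make the cyclic bicomplex a bicomplex.

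The idea is as follows. Choose a linear splitting $A=I\oplus Q$. The cokernel of \eqref{exc} is made up of the cyclic words in $I$ and $Q$ which contain both letters. The rows of its cyclic bicomplex are exact, and one contracts them by choosing a base point on each word. We take the average of the places where a run of $I$'s begins. This gives an operator $H$ with $\partial H+H\partial=1+R$. Assign to each word the weight
\[
2\,(\text{number of letters }I)-(\text{number of runs of }I\text{'s}).
\]
The boundary $\partial$ can move the weight in both directions. However, $R$ never lowers it and $R^3$ raises it. Since words of a given length have bounded weight, $1+R$ is invertible, and so the cokernel is contractible.

The closest earlier argument we know is that of Dundas and Kittang (\cite{dk}, \S2), who prove the Mayer-Vietoris property of periodic cyclic homology by averaging over the places where a cyclic word passes from one ideal to another. They do so for squares of split surjections of rings, where the face maps preserve the number of such places, and reach other squares through simplicial resolutions. Our averaging operator is of the same kind. What we add is the weight and Lemma \ref{key}, which make it usable on \eqref{ext} itself, where the faces create and destroy runs. The operator $G$ of Lemma \ref{rows} is classical (\cite{lod}, \S2.1), and correcting a homotopy by a geometric series is the usual device of homological perturbation theory.

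Sections \ref{cplx} and \ref{alg} recall the definitions. The contraction is constructed in section \ref{split}. In section \ref{seccq} we show that a pro-ideal satisfying the hypothesis of \cite{cv} may be assumed to be split at each level, and deduce the main theorem (Thm.~\ref{main} and Cor.~\ref{six}).

\section{Complexes}\label{cplx}

\subsection{Pro-objects}\label{pro}
We fix an additive category $\ay$ which has finite colimits and whose $\hom$ groups are $\Q$-vector spaces. A \emph{pro-object} is an inverse system $X=\{X^m\}_{m\ge1}$; transition maps are denoted by $\sigma$. Pro-objects form a category $\proa$ with
\[
\hom(X,Y)=\lim_m\colim_l\hom(X^l,Y^m).
\]
Objects of $\ay$ are regarded as constant pro-objects. Finite colimits of inverse systems are formed level by level. A map $X\to Y$ in $\proa$ is a \emph{cofibration} if every map from $X$ to a constant pro-object extends to $Y$. This notion, and that of weak equivalence below, are those of \cite{cv} under the standing assumption in force for its Theorem 8.1, namely that all objects of $\ay$ are relatively injective.

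Any sequence $M_0,M_1,\dots$ of pro-objects has a product in $\proa$,
\[
\prod_nM_n=\Bigl\{\bigoplus_{n\le m}M_n^m\Bigr\}_m .
\]
Indeed, the maps from $Z$ to the right hand side form the group $\lim_m\prod_{n\le m}\hom(Z,M_n^m)=\prod_n\hom(Z,M_n)$. Call a matrix of maps $f_{nl}:M_l\to M_n$ \emph{row-finite} if for each $n$ only finitely many $f_{nl}$ are nonzero. Such a matrix defines an endomorphism of $\prod_nM_n$, and matrix multiplication corresponds to composition. No other infinite sums will occur.

\subsection{Pro-supercomplexes}
A \emph{supercomplex} is a $\Z/2$-graded object with an odd endomorphism $\partial$ of square zero. We write $\Hom(X,Y)$ for the supercomplex of homogeneous maps between two supercomplexes; for pro-supercomplexes we put $\Hom(X,Y)=\lim_m\colim_l\Hom(X^l,Y^m)$. Its even cycles are the maps of pro-supercomplexes. Thus pro-supercomplexes form a full subcategory of the supercomplexes in $\proa$, and we may speak of homotopies between their maps. A map $f$ is a \emph{weak equivalence} if $\Hom(f,Y)$ is a quasi-isomorphism for every constant supercomplex $Y$. Every homotopy equivalence is a weak equivalence.

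\subsection{Mixed complexes}
Let $(M,\mathsf b,\mathsf B)$ be a nonnegatively graded mixed complex in $\ay$. Its $m$-th Cuntz-Quillen supercomplex is
\[
X^mM=\frac{M_m}{\mathsf bM_{m+1}}\oplus\bigoplus_{n<m}M_n,
\]
graded by parity, with boundary induced by $\mathsf b+\mathsf B$. If $M=\{M^m\}_m$ is a pro-mixed complex, possibly constant, put $X^\infty M=\{X^mM^m\}_m$. The projections $\bigoplus_{n\le m}M^m_n\to X^mM^m\to\bigoplus_{n<m}M^m_n$ give an isomorphism
\begin{equation}\label{prod}
X^\infty M\cong\Bigl(\prod_nM_n,\ \mathsf b+\mathsf B\Bigr).
\end{equation}
Since the diagonal is cofinal among pairs of indices, for constant $Y$ we have
\begin{equation}\label{colim}
\Hom(X^\infty M,Y)=\colim_m\Hom(X^\infty(M^m),Y).
\end{equation}

\section{Algebras}\label{alg}

\subsection{The cyclic complex}
From now on $\ay$ has a symmetric monoidal product $\otimes$ which is additive and preserves cokernels in each variable. We extend it levelwise to $\proa$. An \emph{algebra} is an object $A$ with an associative map $\mu:A\otimes A\to A$; no unit is required.

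Put $C_nA=A^{\otimes n+1}$, with factors numbered $0,\dots,n$. For $0\le i<n$, let $d_i:C_nA\to C_{n-1}A$ multiply the factors $i$ and $i+1$. Let $t$ be $(-1)^n$ times the symmetry which brings the last factor to the front. Set
\[
b'=\sum_{i=0}^{n-1}(-1)^id_i,\qquad b=b'+d_0t,\qquad N=\sum_{j=0}^nt^j .
\]
Then $t^{n+1}=1$, so that $(1-t)N=N(1-t)=0$, and
\begin{equation}\label{ids}
b^2=b'^2=0,\qquad b(1-t)=(1-t)b',\qquad b'N=Nb.
\end{equation}
These are the standard identities (\cite{lod}, \S\S1.1 and 2.1). They follow formally from the associativity of $\mu$ and the axioms for the symmetry, and hence hold in $\ay$.

The mixed complex $\Omega A$ has $\Omega^nA=C_nA\oplus C_{n-1}A$, where $C_{-1}A=0$, and
\[
\mathsf b=\begin{bmatrix}b&1-t\\0&-b'\end{bmatrix},\qquad
\mathsf B=\begin{bmatrix}0&0\\N&0\end{bmatrix}.
\]
For an algebra or pro-algebra $A$ we write $X^\infty A=X^\infty\Omega A$. By \eqref{prod},
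\begin{equation}\label{bicx}
X^\infty A=\prod_nC_nA\oplus\prod_nC_nA,\qquad
\partial=\begin{bmatrix}b&1-t\\N&-b'\end{bmatrix}.
\end{equation}
Here $C_nA$ has parity $n$ in the first summand and $n+1$ in the second.

\subsection{The relative complex}
An \emph{ideal} of $A$ is a subobject $I\to A$ through which the multiplications $A\otimes I\to A$ and $I\otimes A\to A$ factor. We call $(I,A)$ a \emph{pair}. The cokernel $A/I$ is an algebra, because $\otimes$ preserves cokernels. A \emph{pro-pair} is an inverse system of pairs $\{(I_m,A_m)\}_m$. We say that $I$ is a \emph{cof-pro-ideal} of $A$ if $I\to A$ is a cofibration.

For a pair $(I,A)$, the object $C_n(I:A)$ is defined in \cite{cv}, \S4.2, as the colimit of the products $Y_0\otimes\dots\otimes Y_n$, where each $Y_j$ is $I$ or $A$ and at least one is $I$, along the maps induced by $I\to A$. The operators $d_i$ and $t$ act on these colimits. The formulas above then give a mixed complex $\Omega(I:A)$, functorial in the pair, with natural maps $\Omega I\to\Omega(I:A)\to\Omega A$. For pro-pairs all this is done levelwise, and $X^\infty(I:A)=X^\infty\Omega(I:A)$.

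\subsection{Words}\label{words}
A pair or pro-pair is \emph{split} if $I\to A$ has a left inverse in $\proa$; this left inverse need not be multiplicative. In that case $A\cong I\oplus Q$ with $Q=A/I$, and
\[
C_nA=\bigoplus_wA_w,\qquad A_w=w_0\otimes\dots\otimes w_n,
\]
where $w=w_0\cdots w_n$ runs over the words in the letters $I$ and $Q$. We call $n$ the \emph{degree} of $w$, and say that $w$ is \emph{proper} if both letters occur in it.

The diagram defining $C_n(I:A)$ decomposes in the same way. The summand $A_w$ appears at those vertices which have $Y_j=A$ whenever $w_j=Q$. If $w=Q\cdots Q$ there is no such vertex; otherwise there is a least one. Hence $C_n(I:A)$ is the sum of the $A_w$ with $w\ne Q\cdots Q$, and
\[
K_n:=\frac{C_n(I:A)}{C_nI}=\bigoplus_{w\text{ proper}}A_w .
\]
The operators $d_i$ and $t$ pass to $K$, and their components between proper words are the same as in $C(A)$. In particular \eqref{ids} holds in $K$. Write $X^\infty K$ for the pro-supercomplex \eqref{bicx} with $K_n$ in place of $C_nA$. We obtain exact sequences
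\begin{gather}
0\to X^\infty(I:A)\to X^\infty A\to X^\infty(A/I)\to0,\label{seq1}\\
0\to X^\infty I\to X^\infty(I:A)\to X^\infty K\to0,\label{seq2}
\end{gather}
both of which are split as sequences of graded pro-objects.

\section{Excision for split ideals}\label{split}

In this section $(I,A)$ is a split pair or pro-pair, with notation as in \ref{words}. All words are proper, and are read cyclically: in degree $n$, positions are taken modulo $n+1$.

Call the position $j$ of $w$ \emph{initial} if $w_{j-1}=Q$ and $w_j=I$. Let $p(w)$ be the number of initial positions. It is the number of maximal runs of $I$'s, and also that of $Q$'s. Let $\nu(w)$ be the number of letters $I$. The \emph{weight} of $w$ is
\[
|w|=2\nu(w)-p(w).
\]
In degree $n$ we have $1\le p(w)\le\nu(w)\le n$, whence
\begin{equation}\label{bound}
0<|w|<2n.
\end{equation}
An operator has \emph{order $\ge r$} if its component $A_w\to A_{w'}$ is zero unless $|w'|\ge|w|+r$. These lower bounds add under composition. Rotation does not change the weight, so $t$ and $N$ have order $\ge0$.

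Let $\epsilon_j:K_n\to K_n$ act on $A_w$ as the scalar $1/p(w)$ if $j$ is initial in $w$, and as zero otherwise. Put $\epsilon=\epsilon_0$. Each $\epsilon_j$ has order $\ge0$, and
\[
t\epsilon_j=\epsilon_{j+1}t,\qquad \sum_{j=0}^n\epsilon_j=1.
\]
It follows that
\begin{equation}\label{nen}
N\epsilon N=\sum_jN\epsilon t^j=\sum_jNt^j\epsilon_{-j}=N .
\end{equation}

\begin{lem}\label{key}
Let $U=b\epsilon-\epsilon b'$. Then $U$ has order $\ge0$ and $UN$ has order $\ge1$.
\end{lem}

\begin{proof}
Consider a nonzero component $A_w\to A_{w'}$ of $d_i$, $0\le i<n$. The word $w'$ is obtained by merging $w_iw_{i+1}$ into one letter. Because $I$ is an ideal, the following table lists all the possibilities, with their effect on $\nu$, $p$ and the weight.
\[
\begin{array}{cl|ccc}
&&\nu&p&\text{weight}\\ \hline
(1)&II\to I&-1&0&-2\\
(2)&QQ\to Q&0&0&0\\
(3)&QI\text{ or }IQ\to I,\text{ the $Q$ being next to another $Q$}&0&0&0\\
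(4)&QI\text{ or }IQ\to I,\text{ the $Q$ being between two $I$'s}&0&-1&+1\\
(5)&QQ\to I&+1&\le+1&\ge+1
\end{array}
\]
In cases (1)--(3) a run of length at least two is shortened by one letter, and nothing else happens. Thus $p(w')=p(w)$, and a position of $w'$ is initial exactly when one of the positions of $w$ from which it comes is initial. The position $0$ of $w'$ comes from the position $0$ of $w$ if $i>0$, and from the positions $0$ and $1$ if $i=0$; these two cannot both be initial. Hence, on the components of types (1)--(3),
\[
\epsilon d_i=d_i\epsilon\quad(0<i<n),\qquad \epsilon d_0=d_0\epsilon+d_0\epsilon_1 .
\]
Therefore only components of types (4) and (5) contribute to
\[
E=b'\epsilon-\epsilon b'+d_0\epsilon_1,
\]
and $E$ has order $\ge1$. The operator $d_0\epsilon_1$ involves only mergers $QI\to I$, so it has order $\ge0$. Finally, $b\epsilon=b'\epsilon+d_0t\epsilon=b'\epsilon+d_0\epsilon_1t$ gives
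\[
U=E-d_0\epsilon_1(1-t).
\]
Thus $U$ has order $\ge0$, and $UN=EN$ has order $\ge1$.
\end{proof}

\begin{lem}\label{rows}
There are maps $h:K_n\to K_n$ of order $\ge0$ such that
\[
(1-t)h=1-\epsilon N,\qquad h(1-t)=1-N\epsilon,\qquad h\epsilon N=N\epsilon h=0.
\]
\end{lem}

\begin{proof}
The operator $G=-\frac1{n+1}\sum_{j=0}^njt^j$ satisfies $(1-t)G=G(1-t)=1-\frac N{n+1}$. Put
\[
h=(1-N\epsilon)\,G\,(1-\epsilon N).
\]
By \eqref{nen}, $N(1-\epsilon N)=0$. Hence $h\epsilon N=0$ and
\[
(1-t)h=\Bigl(1-\frac N{n+1}\Bigr)(1-\epsilon N)=1-\epsilon N.
\]
The other two identities follow in the same way from $(1-N\epsilon)N=0$.
\end{proof}

\begin{thm}\label{splitthm}
If $(I,A)$ is split, then $X^\infty K$ is contractible and $X^\infty I\to X^\infty(I:A)$ is a homotopy equivalence.
\end{thm}

\begin{proof}
Consider the odd endomorphism $H=\left[\begin{smallmatrix}0&\epsilon\\h&0\end{smallmatrix}\right]$ of $X^\infty K$. By \eqref{bicx} and Lemma \ref{rows},
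\[
\partial H+H\partial=1+R,\qquad R=\begin{bmatrix}0&U\\V&0\end{bmatrix},\qquad V=hb-b'h.
\]
We first express $V$ in terms of $U$. By \eqref{ids} and Lemma \ref{rows},
\[
hb(1-\epsilon N)=hb(1-t)h=h(1-t)b'h=(1-N\epsilon)b'h,
\]
that is, $V=hb\epsilon N-N\epsilon b'h$. On the other hand, using $b'N=Nb$,
\begin{align*}
hUN&=hb\epsilon N-h\epsilon Nb=hb\epsilon N,\\
NUh&=b'N\epsilon h-N\epsilon b'h=-N\epsilon b'h.
\end{align*}
Hence
\[
V=hUN+NUh,\qquad UV=Uh(UN)+(UN)Uh.
\]
By Lemma \ref{key}, $V$ has order $\ge0$ and $UV$ has order $\ge1$. So $R$ has order $\ge0$, and $R^3$, whose nonzero entries are $(UV)U$ and $V(UV)$, has order $\ge1$.

Now $R^k$ maps words of degree $n+k$ to words of degree $n$. If $k\ge6n$ it has order $\ge2n$, so this part of $R^k$ is zero by \eqref{bound}. Thus the matrix $\sum_{k\ge0}(-R)^k$ is row-finite, and by \ref{pro} it defines an inverse of $1+R$. Since $1+R=\partial H+H\partial$ commutes with $\partial$, so does its inverse. Therefore
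\begin{equation}\label{gamma}
\Gamma=H\sum_{k\ge0}(-R)^k
\end{equation}
satisfies $\partial\Gamma+\Gamma\partial=1$, and $X^\infty K$ is contractible.

If $s$ is a graded section of the projection in \eqref{seq2}, then $\partial s\Gamma+s\Gamma\partial$ is a section which commutes with $\partial$. Hence $X^\infty(I:A)\cong X^\infty I\oplus X^\infty K$ as pro-supercomplexes, and the second assertion follows.
\end{proof}

\begin{rem}
The contraction \eqref{gamma} is given by a formula which is independent of $\ay$ and of the extension. Its entries are finite rational combinations of composites of symmetries and components of $\mu$, and its part with values in $K_n$ involves only the $K_l$ with $l<7n$.
\end{rem}

\section{The Cuntz-Quillen theorem}\label{seccq}

A cofibration need not be split. The next lemma shows that it can nevertheless be made split at each level, by splittings which need not commute with the transition maps. It is a multiplicative version of \cite{cv}, Lemma 2.2.4; a similar replacement is made in \cite{cmm}, \S5.

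\begin{lem}\label{level}
If $I$ is a cof-pro-ideal of $A$, then the pro-pair $(I,A)$ is isomorphic to an inverse system of split pairs.
\end{lem}

\begin{proof}
Fix $n$. The canonical map $I\to I_n$ extends to $A$. This means that there are $m>n$ and $r:A_m\to I_n$ whose restriction to $I_m$ is $\sigma$. We show that $\sigma:(I_m,A_m)\to(I_n,A_n)$ factors through a split pair.

Let $\pi:A_m\to Q_m=A_m/I_m$ be the projection. The map $\sigma-r:A_m\to A_n$ vanishes on $I_m$, so it equals $s\pi$ for some $s:Q_m\to A_n$. Put $\omega=\mu(s\otimes s)-s\mu:Q_m\otimes Q_m\to A_n$. Then
\[
\omega(\pi\otimes\pi)=r\mu-\mu(r\otimes\sigma)-\mu(\sigma\otimes r)+\mu(r\otimes r),
\]
and the right hand side lifts to a map $A_m\otimes A_m\to I_n$. As $I_n\to A_n$ is monic, the lift vanishes on $I_m\otimes A_m$ and on $A_m\otimes I_m$. As $\otimes$ preserves cokernels, it descends to $Q_m\otimes Q_m$. Thus $\omega$ factors through $I_n$.

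Using elements as shorthand for arrows, define a product on $P=I_n\oplus Q_m$ by
\[
(x,q)(x',q')=\bigl(xx'+x\,s(q')+s(q)\,x'+\omega(q,q'),\ qq'\bigr).
\]
The monomorphism $j:P\to A_n\times Q_m$, $j(x,q)=(x+s(q),q)$, is multiplicative. Hence $P$ is associative and $(I_n,P)$ is a split pair. The transition map is the composite
\[
A_m\xrightarrow{\ a\mapsto(r(a),\pi(a))\ }P\xrightarrow{\ (x,q)\mapsto x+s(q)\ }A_n .
\]
The first arrow is multiplicative because its composite with $j$ is $(\sigma,\pi)$; the second is a component of $j$. Both respect the ideals.

We can therefore choose $n_1<n_2<\cdots$ and split pairs $(I_{n_k},P_k)$ forming a tower
\[
\cdots\to(I_{n_{k+1}},A_{n_{k+1}})\to(I_{n_k},P_k)\to(I_{n_k},A_{n_k})\to\cdots .
\]
Its two alternating subsystems are cofinal. One is isomorphic to $(I,A)$, and the other consists of split pairs.
\end{proof}

\begin{thm}[\cite{cv}, Thm.~8.1]\label{main}
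Let $A$ be a pro-algebra in $\ay$ and $I$ a cof-pro-ideal of $A$. Then
\[
X^\infty I\to X^\infty(I:A)
\]
is a weak equivalence. So is the natural map $\cone(X^\infty I\to X^\infty A)\to X^\infty(A/I)$.
\end{thm}

\begin{proof}
Both maps are functorial in the pro-pair, so by Lemma \ref{level} we may assume that each $(I_m,A_m)$ is split. Let $Y$ be a constant supercomplex. By Theorem \ref{splitthm}, each of the maps
\[
\Hom(X^\infty(I_m:A_m),Y)\to\Hom(X^\infty I_m,Y)
\]
is a quasi-isomorphism. They are natural in $m$, and filtered colimits of abelian groups are exact. The first assertion now follows from \eqref{colim}.

Similarly, apply $\Hom(-,Y)$ to the sequence \eqref{seq1} for $(I_m,A_m)$ and pass to the colimit. This shows that
\[
0\to\Hom(X^\infty(A/I),Y)\to\Hom(X^\infty A,Y)\to\Hom(X^\infty(I:A),Y)\to0
\]
is exact. The second assertion follows from the first by the five lemma.
\end{proof}

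\begin{defi}[\cite{cv}, Def.~8.2]
Let $\Ho$ be the localization of the category of pro-supercomplexes at the weak equivalences. For pro-algebras $A$, $B$ and $n\in\Z/2$, put
\[
HP^n(A,B)=H^n\Hom(X^\infty A,X^\infty B),\qquad
\HP^n(A,B)=\hom_{\Ho}(X^\infty A,X^\infty B[n]).
\]
\end{defi}

In \cite{cv} the category $\Ho$ arises from a closed model structure. It depends only on the weak equivalences, and we shall not need that structure.

\begin{coro}[\cite{cv}, Cor.~8.4]\label{six}
Let $A$, $B$ be pro-algebras and $I$ a cof-pro-ideal of $A$. There are natural six-term exact sequences $(n\in\Z/2)$
\begin{gather*}
\cdots\to\HP^n(A/I,B)\to\HP^n(A,B)\to\HP^n(I,B)\to\HP^{n+1}(A/I,B)\to\cdots\\
\cdots\to\HP^n(B,I)\to\HP^n(B,A)\to\HP^n(B,A/I)\to\HP^{n+1}(B,I)\to\cdots
\end{gather*}
If $(I,A)$ is split, the same holds with $HP$ in place of $\HP$.
\end{coro}

\begin{proof}
Let $\mathcal K$ be the category of pro-supercomplexes and homotopy classes of maps. Every map of pro-supercomplexes is isomorphic to a map of inverse systems, so its cone is again a pro-supercomplex. Hence $\mathcal K$ is triangulated in the usual way. The objects $Z$ with $\Hom(Z,Y)$ acyclic for all constant $Y$ form a thick subcategory, and the weak equivalences are the maps whose cone lies in it. By Verdier's theorem, the localization of a triangulated category at such a class of maps is triangulated, and the localization functor is exact (\cite{ver}, Ch.~II, \S2). This localization of $\mathcal K$ is $\Ho$. Indeed, the projection from the cylinder of a pro-supercomplex is a weak equivalence, so homotopic maps are already equal in $\Ho$.

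By Theorem \ref{main}, the natural cone triangle of $X^\infty I\to X^\infty A$ becomes a distinguished triangle
\[
X^\infty I\to X^\infty A\to X^\infty(A/I)\to X^\infty I[1]
\]
in $\Ho$. Applying $\hom_{\Ho}(-,X^\infty B)$ and $\hom_{\Ho}(X^\infty B,-)$ gives the two sequences. If $(I,A)$ is split, then \eqref{seq1} and Theorem \ref{splitthm} give such a triangle already in $\mathcal K$, whose $\hom$ groups compute $HP$.
\end{proof}

\end{document}
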